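\documentclass[]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}

\newtheorem{mythm}{Theorem}
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mylemma}[mythm]{Lemma}

\title{Uniform bounds for an $S$-unit variant of Diophantine triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a polynomial with integer coefficients that is not a monomial. We prove that only finitely many triples of integers $0<a<b<c$ have all their pairwise products among the values of $f$ at positive $S$-units. If $f$ is primitive, $f(0)$ is prime to $S$ and the $S$-units are positive integers, then the number of triples is bounded in terms of $S$ and $\deg f$ alone. We also determine for which of the polynomials treated by Fuchs and Heintze finiteness fails once negative $S$-units are admitted. The main tool is the quantitative subspace theorem.
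\end{abstract}

\maketitle

\section{Introduction}

A Diophantine tuple is a set of positive integers whose pairwise products are all one less than a square. The literature on these tuples and their variants is recorded in \cite{dujella-web}. We are concerned with a variant in which $S$-units take the place of the squares.

Let $S$ be a set of $s\geq 1$ primes, and let $\Oc_S^*$ be the group generated by $-1$ and these primes. Gy\H{o}ry, S\'ark\"ozy and Stewart \cite{gss} conjectured that $ab+1$, $ac+1$ and $bc+1$ all lie in $\Oc_S^*$ for only finitely many triples of distinct positive integers. This was proved by Corvaja and Zannier \cite{cz-2003} and by Hern\'andez and Luca \cite{hernandez-luca}. Bugeaud and Luca \cite{bugeaud-luca} gave a quantitative version, and Luca and Ziegler \cite{luca-ziegler} bounded the number of quadruples.

Fuchs and Heintze \cite{fh} replaced $X-1$ by a polynomial $f\in\ZZ[X]$. For triples their problem is the system
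\begin{equation}\label{eq:system}
ab=f(u),\qquad ac=f(v),\qquad bc=f(w)
\end{equation}
in integers $0<a<b<c$ and $u,v,w\in\Oc_S^*$. They proved that it has finitely many solutions under three restrictions: $f(0)\neq0$, some zero of $f$ has odd multiplicity, and $u,v,w\in\NN$. They point out that their proof gives no bound for the number of solutions.

In this paper we replace both conditions on $f$ by the condition that $f$ is not a monomial, and we describe what happens when $u,v,w$ are arbitrary $S$-units. Our main result bounds the number of solutions. The bound depends on $f$ only through its degree and the $S$-part of its lowest non-zero coefficient, provided that $S$ contains the primes dividing the content. For instance, one number bounds the solutions with $u,v,w$ of the form $2^i3^j$, $i,j\geq0$, for all cubic polynomials with constant term $1$.

\section{Results and notations}

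A solution of \eqref{eq:system} is determined by $(u,v,w)$, and these three numbers are distinct. We call it \emph{non-degenerate} if $|u|,|v|,|w|$ are distinct as well. This is automatic when $u,v,w$ are positive.

\begin{mythm}\label{thm:finite}
Let $S$ be a finite set of primes and suppose that $f\in\ZZ[X]$ is not a monomial. Then \eqref{eq:system} has only finitely many non-degenerate solutions.
\end{mythm}

This is a consequence of our main theorem. Let $N(f,S)$ be the number of non-degenerate solutions with $u,v,w\in\Oc_S^*\cap\ZZ$.

\begin{mythm}\label{thm:main}
For every $n\geq1$ there is an effectively computable $C=C(n)$ with the following property. Let $f\in\ZZ[X]$ have degree $n$ and not be a monomial. Let $S$ be a set of $s\geq1$ primes that contains the prime factors of the content of $f$. Put $P=\max S$, and let $R$ be the largest element of $\Oc_S^*\cap\NN$ dividing the lowest non-zero coefficient of $f$.
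\begin{itemize}
\item[(a)] There is a set $\mathcal E$ of at most $C^s$ integers such that, in every solution counted by $N(f,S)$, each of the two numbers among $u,v,w$ of largest absolute value lies in $\mathcal E$ or has absolute value at most $(2R)^C$.
\item[(b)] We have
\[
N(f,S)\leq(2\log P)^{Cs^2}(\log 3R)^{3s}.
\]
In particular, if $f$ is primitive and $f(0)$ is divisible by no prime in $S$, then $N(f,S)$ is bounded in terms of $n$ and $S$ alone.
\item[(c)] If $f$ has a zero $\neq0$ of odd multiplicity and its coefficients have absolute value at most $H$, then $N(f,S)\leq C^s+(2H)^C$. If $f=X+d$ and no prime in $S$ divides $d$, then $N(f,S)\leq C^s$.
\end{itemize}
\end{mythm}

For the polynomials considered in \cite{fh} we can also decide when there are infinitely many degenerate solutions.

\begin{mythm}\label{thm:signs}
Let $f\in\ZZ[X]$ satisfy $f(0)\neq0$ and have a zero of odd multiplicity. Then \eqref{eq:system} has infinitely many solutions for some finite $S$ if and only if $\deg f$ is even, $f(0)$ is a perfect square and
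\begin{equation}\label{eq:functional}
f(X)f(-X)=f(0)f(X^2/\rho)\quad\text{for some }\rho\in\QQ^*.
\end{equation}
\end{mythm}

We now discuss the assumptions. Monomials must be excluded in Theorem \ref{thm:finite}. If $f$ is a monomial of degree $k\geq1$ and $p\in S$, then multiplying $a,b,c$ by $p^k$ and $u,v,w$ by $p^2$ turns any solution into a new one. Degenerate solutions must be excluded too. For $f=X^2+X+1$ the triples $(1,x^2-x+1,x^2+x+1)$ solve \eqref{eq:system} with $(u,v,w)=(-x,x,x^2)$.

The bound in (b) has to involve a power of $\log R$. Take $S=\{2\}$ and $f=X+2^l$. For $j,k\geq1$ with $2k+j=l+1$, the triple $(2^k,2^{k-1}(2^j+1),2^{k+j})$ is a solution with $(u,v,w)=(2^{l-j},2^l,2^{l+j})$. Thus $N(f,S)\geq\lfloor l/2\rfloor$.

It also has to involve a power of $\log P$. Take $f=(X-1)^2$ and $Q=\prod_{j=1}^l(3^j-1)$ with $l$ large. By Brun's sieve \cite[Chapter 2]{hr} there is a positive integer $t\leq Q$ for which $v=Qt+1$ and $w=2Qt+1$ have an absolutely bounded number of prime factors. Let $S$ consist of these primes and $3$. Each $u=3^j$ with $1\leq j\leq l$ gives the solution
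\[
a=\frac{u-1}{2},\qquad b=2(u-1),\qquad c=\frac{2(v-1)^2}{u-1}.
\]
So $N(f,S)\geq l\gg\sqrt{\log P}$, while $s$ stays bounded. Hence the zero of odd multiplicity, which is not needed for finiteness, cannot be dropped from (c).

Two things are not proved here. We have no effective bound for the size of the solutions. We also do not obtain $N(f,S)\leq C(n)^s$ for all $f$ with $R=1$ and a zero $\neq0$ of odd multiplicity. By (a) this would follow from a uniform bound for the number of rational points on the curves $\delta y^2=f(z_0x^6)$, and so from Lang's conjecture \cite{chm}.

Next we state the three results that we use. For a number field $K\subset\CC$ and a place $\nu$ of $K$ above $p\leq\infty$, let $|\cdot|_\nu$ be the absolute value extending $|\cdot|_p^{[K_\nu:\QQ_p]/[K:\QQ]}$. The logarithmic Weil height is $h(x)=\sum_\nu\log^+|x|_\nu$.

\begin{myprop}[Evertse and Ferretti]\label{prop:subspace}
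Given $M\geq2$, $B\geq1$ and $0<\delta\leq1$, there is an effectively computable $C=C(M,B,\delta)$ as follows. For each place $\nu$ of a number field $K$ let $\ell_{1\nu},\dots,\ell_{M\nu}$ be linear forms in $M$ variables with coefficients in $\{0,\pm1\}$ and determinant $\pm1$. Let $b_{i\nu}$ be real numbers, almost all zero, with $\sum_\nu\max_i|b_{i\nu}|\leq B$. Then the non-zero $\bx\in K^M$ that satisfy
\begin{equation}\label{eq:subspace}
\sum_\nu\max_i\big(\log|\ell_{i\nu}(\bx)|_\nu-b_{i\nu}h\big)+\frac hM\sum_{\nu,i}b_{i\nu}\leq-\delta h
\end{equation}
for some real $h\geq C$ lie in at most $C$ proper subspaces of $K^M$.
\end{myprop}

This is \cite[Theorem 2.1]{ef} with $c_{i\nu}=(b_{i\nu}-\frac1M\sum_jb_{j\nu})/(2B)$, $Q=e^{2Bh}$ and $\delta/(2B)$ in place of $\delta$. There are at most $3^M$ forms, and in the notation of that paper $\Delta_{\mathcal L}=1$ and $H_{\mathcal L}\leq M!$.

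\begin{myprop}[Theorem 1.1 in \cite{ess}]\label{prop:ess}
Let $a_1,\dots,a_k\in\CC^*$. A subgroup of $(\CC^*)^k$ of rank $r$ contains at most $\exp((6k)^{3k}(r+1))$ solutions of $a_1x_1+\dots+a_kx_k=1$ with no vanishing subsum.
\end{myprop}

\begin{myprop}[Corollary 2.3 in \cite{matveev}]\label{prop:matveev}
Let $\gamma_1,\dots,\gamma_k\neq1$ be positive rationals, let $A_j\geq h(\gamma_j)$, and let $b_j$ be integers with $b_k\neq0$. If $\Theta=\sum_jb_j\log\gamma_j\neq0$, then
\[
\log|\Theta|>-2^{6k+20}A_1\cdots A_k\log\big(e\max_j|b_j|A_j/A_k\big).
\]
\end{myprop}

The proof of Theorem \ref{thm:main} runs as follows. As in \cite{fh}, the large common divisors of $f(u),f(v),f(w)$ force the solutions into one-parameter families. We work with the quotients $u/\alpha,v/\alpha,w/\alpha$, where $\alpha\neq0$ is a zero of $f$. They lie in a group of rank at most $s+n$, and for this reason the number of families does not depend on the coefficients. Within a family, Fuchs and Heintze use that $f(u)f(v)f(w)$ is a square and look for an extremal zero. We use instead that each of the three values divides the product of the other two. We find an extremal zero that violates this divisibility and accounts for a fixed proportion of the height. A gap principle then bounds the number of solutions in the family.

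Finally we fix some notation. We write $|x|$ for the complex absolute value. Put $\omega_\nu=[K_\nu:\RR]/[K:\QQ]$ for infinite $\nu$ and $\omega_\nu=0$ for finite $\nu$. For $x\in K^*$ let $\lambda_\nu(x)=\log^+(1/|x-1|_\nu)$, with $\lambda_\nu(1)=\infty$. For $x\neq1$ we have $\sum_\nu\lambda_\nu(x)=h(x-1)$, and the triangle inequality gives
\begin{equation}\label{eq:lambda1}
\Big|\sum_\nu\lambda_\nu(x)-h(x)\Big|\leq\log2,\qquad
\log|x-1|_\nu\leq\log^+|x|_\nu-\lambda_\nu(x)+\omega_\nu\log2.
\end{equation}
At finite places, for integers $p,q$ and $d\geq1$,
\begin{equation}\label{eq:lambda2}
\lambda_\nu(x^py^q)\geq\min\{\lambda_\nu(x),\lambda_\nu(y)\},\qquad
\lambda_\nu(x^d)=\sum_{\zeta^d=1}\lambda_\nu(\zeta x).
\end{equation}
Our sums over places do not change when $K$ is enlarged, and we enlarge it as needed. For $\bz=(x,y)$ we put
\[
h(\bz)=h(x)+h(y),\qquad\lambda_\nu(\bz)=\min\{\lambda_\nu(x),\lambda_\nu(y)\},\qquad G(\bz)=\sum_{\nu\nmid\infty}\lambda_\nu(\bz).
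\]
The letter $C$ stands for an effectively computable constant that may change from line to line. It and the constants in $O(\cdot)$ depend only on $n$ and on the parameters $\eps,\theta,\Delta$ where these occur.

\section{Auxiliary results}

The map $x\mapsto(\log|x|_\nu)_\nu$ sends a subgroup of $K^*$ of rank $r$ into a real vector space of dimension at most $r$, and the image of $x$ has $\ell^1$-norm $2h(x)$. The same holds for pairs. We use repeatedly that a ball of radius $A$ in an $r$-dimensional normed space splits into at most $(1+4A/\eta)^r$ sets of diameter at most $\eta$. This way of dividing the solutions into classes follows \cite{ess}. We begin with a gap principle.

\begin{mylemma}\label{lem:gap}
Let $\Lambda\subset(K^*)^2$ be a group of rank at most $r$ and let $B$ be a positive integer. For finite $\nu$ let $\mu_\nu\geq0$, with $\sigma=\sum\mu_\nu<\infty$. Then at most $(3B)^{3r+1}$ points $\bz\in\Lambda$ satisfy
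\[
\sum_{\nu\nmid\infty}\min\{\mu_\nu,\lambda_\nu(\bz)\}\geq\max\{\sigma/B,\ h(\bz)/B,\ 4B^2\}.
\]
The same holds for subgroups of $K^*$.
\end{mylemma}

\begin{proof}
The left side is at most $\sigma$, so $\sigma\geq4B^2$ and $h(\bz)\leq B\sigma$. Split the points into at most $(1+16B^3)^r$ classes, within which $h(\bz/\bz')\leq\sigma/(4B^2)$. Suppose that a class contains distinct points $\bz_1,\dots,\bz_{2B}$. Non-negative numbers satisfy $\sum t_k\leq\max t_k+\sum_{k<l}\min\{t_k,t_l\}$. With \eqref{eq:lambda2} this gives
\[
\sum_k\min\{\mu_\nu,\lambda_\nu(\bz_k)\}\leq\mu_\nu+\sum_{k<l}\lambda_\nu(\bz_k/\bz_l).
\]
Summing over $\nu$ and using \eqref{eq:lambda1} we get
$2\sigma\leq\sigma+\binom{2B}2\big(\sigma/(4B^2)+\log2\big)<2\sigma$.
So each class has fewer than $2B$ points. For the last assertion take $\bz=(x,1)$.
\end{proof}

The next lemma is a counting form of Ridout's theorem.

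\begin{mylemma}\label{lem:ridout}
For $0<\eps\leq1$ there is an effectively computable $D=D(\eps)$ as follows. Let $\Lambda\subset K^*$ be a group of rank at most $r$ and $V$ a set of at most $r$ places of $K$. Then at most $D^{r+1}$ elements $x\neq1$ of $\Lambda$ satisfy $\sum_{\nu\in V}\lambda_\nu(x)\geq\max\{\eps h(x),D\}$.
\end{mylemma}

\begin{proof}
By \eqref{eq:lambda1}, $h=h(x)\geq D-\log2$. The vector
$\big((\log|x|_\nu)_\nu,(\lambda_\nu(x))_{\nu\in V}\big)/h$
has $\ell^1$-norm at most $4$. Split the $x$ into at most $C^{r+1}$ classes within which these vectors differ by at most $\eps/4$. Fix a class, let $((a_\nu),(b_\nu))$ be the vector of one of its elements, and put $b_\nu=0$ for $\nu\notin V$.

Take $\ell_{1\nu}=X_1-X_2$ and $b_{1\nu}=\max\{a_\nu,0\}-b_\nu$. Take $\ell_{2\nu}=X_1$ if $a_\nu<0$ and $\ell_{2\nu}=X_2$ otherwise, with $b_{2\nu}=\min\{a_\nu,0\}$. By the product formula, $\sum b_{i\nu}=-\sum b_\nu\leq-\eps$. For $\bx=(x,1)$, the left side of \eqref{eq:subspace} is by \eqref{eq:lambda1} at most
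$\eps h/4+\log2-\eps h/2\leq-\eps h/8$.
Proposition \ref{prop:subspace} applies, and a proper subspace of $K^2$ contains at most one point $(x,1)$.
\end{proof}

We also need a counting form of the gcd theorem of Corvaja and Zannier \cite{cz-2005}. The construction in its proof is adapted from \cite{bcz,cz-2005}. See \cite{noubissie} for other quantitative results on this theorem.

\begin{mylemma}\label{lem:gcd}
For $0<\eps\leq1$ there is an effectively computable $D=D(\eps)$ as follows. Let $\Lambda\subset(K^*)^2$ be a group of rank at most $r$. With at most $D^{r+1}$ exceptions, every $\bz=(x,y)\in\Lambda$ with $x,y\neq1$ and $G(\bz)\geq\max\{\eps h(\bz),D\}$ satisfies $x^py^q=1$ for some integers with $0<|p|,|q|\leq D$.
\end{mylemma}

\begin{proof}
Again $h=h(\bz)\geq D-\log2$. Put $D_0=\lceil4/\eps\rceil$, $I=\{0,\dots,D_0\}^2$ and $M=|I|-1=D_0(D_0+2)$. Split the points into at most $C^{r+1}$ classes within which the vectors $(\log|x|_\nu,\log|y|_\nu)_\nu/h$ differ by at most $\eps/(4D_0)$ in $\ell^1$-norm. Fix a class and let $(\mathbf a_\nu)$ be the vector of one of its elements.

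For $\bi\in I$ put $b_{\bi\nu}=\bi\cdot\mathbf a_\nu$, and choose $\bk=\bk(\nu)\in I$ with $b_{\bk\nu}$ minimal. The product formula gives $\sum_\nu b_{\bi\nu}=0$, and the negative entries of $(\mathbf a_\nu)$ add up to $-1$. Hence
\[
\sum_\nu\sum_{\bi\neq\bk(\nu)}b_{\bi\nu}=-\sum_\nu b_{\bk(\nu)\nu}=D_0.
\]
We use variables $X_\bi$ for $\bi\neq\mathbf0$, and put $X_{\mathbf0}=0$. At $\nu$ we take the forms $X_\bi-X_\bk$ with $\bi\neq\bk$. At the point $\bx=(\bz^\bi-1)_{\bi\neq\mathbf0}$, where $\bz^\bi=x^{i_1}y^{i_2}$, they have the values $\bz^\bi-\bz^\bk$. By \eqref{eq:lambda1} and \eqref{eq:lambda2},
\[
\log|\bz^\bi-\bz^\bk|_\nu\leq\max\{\log|\bz^\bi|_\nu,\log|\bz^\bk|_\nu\}+
\begin{cases}-\lambda_\nu(\bz)&\text{if }\nu\nmid\infty,\\ \omega_\nu\log2&\text{if }\nu\mid\infty.\end{cases}
\]
As $b_{\bk\nu}\leq b_{\bi\nu}$, the left side of \eqref{eq:subspace} is at most
\[
\eps h/4-G(\bz)+\log2+h/(D_0+2)\leq-\eps h/4.
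\]
By Proposition \ref{prop:subspace}, each of our points is therefore a zero of one of at most $C^{r+1}$ non-zero polynomials with exponents in $I$. Choose a minimal vanishing subsum, divide by one of its terms and apply Proposition \ref{prop:ess}. This shows that each point satisfies one of at most $C^{r+1}$ equations $x^py^q=\gamma$ with $0<\max\{|p|,|q|\}\leq D_0$.

If $\gamma=1$, then $pq\neq0$, since otherwise $x$ or $y$ is a root of unity and $G(\bz)\leq\log2$. If $\gamma\neq1$, put $\mu_\nu=\lambda_\nu(\gamma)$ for finite $\nu$. Then $\lambda_\nu(\bz)\leq\mu_\nu$ by \eqref{eq:lambda2}, and
\[
\sum\mu_\nu\leq D_0h+\log2\leq2D_0G(\bz)/\eps.
\]
Lemma \ref{lem:gap} with $B=\lceil2D_0/\eps\rceil$ leaves at most $C^{r+1}$ points for this equation.
\end{proof}

For square values we truncate a square root, following an idea from \cite{cz-1998}. The point of the lemma is that nothing depends on $\delta$.

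\begin{mylemma}\label{lem:squares}
Let $F\in\ZZ[X]$ have degree $n$, coefficients of absolute value at most $H$, and a zero $\neq0$ of odd multiplicity. Let $\delta\in\QQ^*$. Then at most $C^s$ numbers $z\in\Oc_S^*\cap\ZZ$ with $|z|>(2H)^C$ satisfy $F(z)\in\delta\QQ^{*2}$. If $F=X+d$, the condition on $|z|$ can be omitted.
\end{mylemma}

\begin{proof}
Let $F_n$ be the leading coefficient and write $(Y^nF(1/Y)/F_n)^{1/2}=\sum c_iY^i$ with $c_0=1$. The binomial series gives $(4F_n)^ic_i\in\ZZ$, and Cauchy's estimate on $|Y|=1/(4H)$ gives $|c_i|\leq2(4H)^i$. Put $h=\log|z|$ and $y=\sum c_iz^{-i}$, so that $y^2=F(z)/(F_nz^n)$.

Split the $z$ into at most $C^s$ classes within which $z$ is fixed modulo squares and the vectors $(\log|z|_\nu)_\nu/h$ differ by at most $1/(8n+8)$. In one class all $y$ lie in a fixed real field $K$ of degree at most $2$, and the embedding belonging to an infinite place $\nu$ sends $y$ to $\pm y$ with a sign depending only on $\nu$. Let $(a_\nu)$ be the vector of one element of the class.

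Put $I=\{i\leq n:c_i\neq0\}$ and $\bx=(y,(c_iz^{-i})_{i\in I})$, with variables $X_*$ and $X_i$. At every place take the forms $X_i$ with $b_{i\nu}=-ia_\nu$. At finite places add $X_*$ with $b_{*\nu}=-na_\nu/2$. At infinite places add $\pm X_*-\sum X_i$, with the sign above and $b_{*\nu}=-(n+1)a_\nu$. Here $2\leq M\leq n+2$, and the $b$'s add up to $-(n+2)/2$. We have $|y|_\nu\leq|F_nz^n|_\nu^{-1/2}$ at finite places, and $|\sum_{i>n}c_iz^{-i}|\leq4(4H/|z|)^{n+1}$. So the left side of \eqref{eq:subspace} is at most
\[
h/8+O(\log2H)-h/2\leq-h/4.
\]
Each subspace given by Proposition \ref{prop:subspace} yields a relation $\beta y=Q(1/z)$ with $\deg Q\leq n$ and $(\beta,Q)\neq(0,0)$. Then $\beta^2F(z)=F_nz^nQ(1/z)^2$. The zero of odd multiplicity prevents this from being an identity, so it holds for at most $2n$ values of $z$.

If $F=X+d$, then $\sqrt d\pm\sqrt{z+d}$ are algebraic integers in $\QQ(\sqrt d,\sqrt\delta)$ with product $-z$. So they lie in a fixed group of rank at most $4(s+1)$. Their sum is $2\sqrt d\neq0$, and Proposition \ref{prop:ess} applies.
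\end{proof}

Let $g\in\CC[X]$ be non-constant with $g(0)\neq0$. For $j$ in a finite set $J$ let $\eta_j\in\RR^*$ and let $d_j$ be a positive integer. Write $m_j(\xi)$ for the multiplicity of $\xi$ as a zero of $g(\eta_jT^{d_j})$. We call $\xi$ \emph{unbalanced} if $m_i(\xi)>\sum_{j\neq i}m_j(\xi)$ for some $i\in J$.

\begin{mylemma}\label{lem:unbalanced}
If $1\leq|J|\leq3$ and the $d_j$ are distinct, then there is an unbalanced $\xi$.
\end{mylemma}

\begin{proof}
Suppose not. For $Z\subset\CC^*$ let $n_j(Z)=\sum_{\xi\in Z}m_j(\xi)$. Each $n_j(Z)$ is at most the sum of the others. Since the $d_j$ are distinct, we obtain the following.
\begin{itemize}
\item[$(*)$] If $J'\subset J$ is non-empty, $c>0$, $n_j(Z)=cd_j$ for $j\in J'$ and $n_j(Z)=0$ for $j\notin J'$, then $|J'|=3$.
\end{itemize}
Taking $Z=\CC^*$ we get $|J|=3$, say $d_1<d_2<d_3$, and $d_3\leq d_1+d_2$.

Let $\psi:\CC^*\to\RR$ be a group homomorphism, with maximum $\psi^+$ and minimum $\psi^-$ on the zeros of $g$. Its maximum on the zeros of $g(\eta_jT^{d_j})$ is $(\psi^+-\psi(\eta_j))/d_j$. This is attained $cd_j$ times, with $c>0$ independent of $j$. Applying $(*)$ to the level set of the largest of the three maxima, we see that they agree. So do the minima. Thus $(\psi^+-\psi^-)/d_j$ is independent of $j$, which forces $\psi^+=\psi^-$.

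First take $\psi=\log|\cdot|$. After scaling $X$ and $T$ by positive reals we may then assume that all $\eta_j=\pm1$. For any $\psi$ we now have $\psi(\eta_j)=0$, so $\psi^+/d_j$ is independent of $j$, and $\psi^+=\psi^-=0$. Hence all zeros of $g$ are roots of unity.

Let $p$ be an odd prime dividing some $d_j$, and let $p^l$ be its highest power that does so. Let $p^k$ be the highest power of $p$ dividing the order of a zero of $g$. Let $Z$ consist of the roots of unity of order divisible by $p^{k+l}$. If $p^l\nmid d_j$, then $n_j(Z)=0$. Otherwise $n_j(Z)=cd_j$, where $c=(1-1/p)\deg g$ for $k=0$, and $c$ counts with multiplicity the zeros of $g$ of order divisible by $p^k$ for $k\geq1$. By $(*)$, $p^l$ divides all three $d_j$. So the $d_j$ have the same odd part, and $d_3\geq2d_2>d_1+d_2$, a contradiction.
\end{proof}

\section{Proofs of the theorems}

Let $f$ and $S$ be as in Theorem \ref{thm:main}. Write $f=c_fX^kg$, where $c_f$ is the content and $g=g_m\prod_{i=1}^m(X-\alpha_i)$ is primitive with $g(0)\neq0$. Then $1\leq m\leq n$, and $R$ is $c_f$ times the $S$-part of $g(0)$. Let $\Uc$ be the set of $z\in\Oc_S^*\cap\ZZ$ with $f(z)\neq0$. Counting exponents gives
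\begin{equation}\label{eq:small}
\#\{z\in\Uc:\log|z|\leq Y\}\leq2(1+2Y)^s.
\end{equation}
For $z\in\Uc$ let $A(z)$ be the largest divisor of $f(z)$ that is prime to $S$, and let
\[
L(z)=\log|g_m|+\sum_{i=1}^m\log\max\{|z|,|\alpha_i|\}
\]
be the logarithmic Mahler measure of $g(zX)$. It is non-decreasing in $|z|$ and at least $\log|z|$. We call $z$ \emph{large} if $|z|>(2R)^{C_0}$. Here $C_0$ depends only on $n$ and is taken so big that $L(z)/\log2R$ exceeds the finitely many constants required below.

The content of $g(zX)$ divides $g(0)$ and is composed of primes in $S$, so it divides $R$. The logarithmic Mahler measure of a primitive polynomial is the sum of the heights of its zeros. Therefore
\begin{equation}\label{eq:L}
L(z)-\log R\leq\sum_ih(z/\alpha_i)\leq L(z),\qquad\log A(z)\leq\log|g(z)|\leq L(z)+n\log2.
\end{equation}
Let $V$ be the set of places above $S\cup\{\infty\}$. Gauss's lemma gives $|g_m|_\nu\prod_i\max\{1,|\alpha_i|_\nu\}=1$ for finite $\nu$. Evaluating $g$ at $z$ and at $0$ we get
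\begin{equation}\label{eq:local}
-\log|A(z)|_\nu=\sum_i\lambda_\nu(z/\alpha_i)\quad(\nu\notin V),\qquad
\sum_{\nu\mid S}\log^+|1/\alpha_i|_\nu\leq\log R.
\end{equation}

To select extremal zeros we use the function
\[
\phi(x)=\log|x|+2q(x),\qquad q(x)=\sum_{\nu\notin V}\log^+|x|_\nu,
\]
on non-zero algebraic numbers. It satisfies $\phi(tx^d)=\log|t|+d\phi(x)$ for $t\in\Oc_S^*$ and $d\geq1$. Moreover
\begin{equation}\label{eq:phi}
\phi(z/\alpha_i)\leq(n+2)h(z/\alpha_i),\qquad\text{and}\qquad\max_i\phi(z/\alpha_i)\geq\frac{L(z)}{2n}\ \text{ for large }z.
\end{equation}
The first inequality holds because $\alpha_i$ has degree at most $n$. For the second, choose by \eqref{eq:L} an $x=z/\alpha_i$ with $h(x)\geq(L(z)-\log R)/n$. We may assume that $|x|$ is maximal among the conjugates of $x$. The product formula and \eqref{eq:local} give $\log|x|\geq-q(x)-\log R$. Hence $h(x)\leq\log^+|x|+q(x)+\log R\leq\phi(x)+2\log R$, which proves \eqref{eq:phi}.

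\begin{mylemma}\label{lem:fixed}
Let $Q,B$ be positive integers. At most $(2B)^{Cs}$ numbers $z\in\Uc$ satisfy $B\log\gcd(A(z),Q)\geq\max\{\log Q,L(z)\}$.
\end{mylemma}

\begin{proof}
Put $\mu_\nu=-\log|Q|_\nu$. By \eqref{eq:local} there is an $i$ with
\[
\sum_{\nu\nmid\infty}\min\{\mu_\nu,\lambda_\nu(z/\alpha_i)\}\geq\max\{\log Q,L(z)\}/(nB).
\]
If $L(z)\geq4(nB)^3$, apply Lemma \ref{lem:gap}, with $nB$ for $B$, to the group generated by $\Oc_S^*$ and $\alpha_i$. Otherwise use \eqref{eq:small}.
\end{proof}

A \emph{family} is a tuple $(\eta_j,d_j)_{j\in J}$ with $|J|\in\{2,3\}$, $\eta_j\in\Uc$, and positive integers $d_j$ with greatest common divisor $1$. Its \emph{degree} is $\max d_j$. Its \emph{members} are the tuples $(z_j)=(\eta_jt^{d_j})\in\Uc^J$ with $t$ a positive $S$-unit. In the next two lemmas $w$ denotes an entry of largest absolute value.

\begin{mylemma}\label{lem:families}
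For $0<\theta\leq1$ there is a number $\Delta(\theta)$, depending only on $\theta$ and $n$, as follows. The pairs and triples $(z_j)$ in $\Uc$ for which $w$ is large and $\log\gcd(A(z_j),A(w))\geq\theta L(w)$ for all $j$ are members of at most $C^s$ families of degree at most $\Delta(\theta)$.
\end{mylemma}

\begin{proof}
Let $z$ be another entry. By \eqref{eq:local} and \eqref{eq:L}, some point $\bz=(z/\alpha_i,w/\alpha_l)$ has $G(\bz)\geq\theta L(w)/n^2$ and $h(\bz)\leq2L(w)$. For fixed $i,l$ these points lie in a group of rank at most $2s+1$. By Lemma \ref{lem:gcd}, all but $C^s$ pairs $(z,w)$ satisfy $z^pw^q=\alpha_i^p\alpha_l^q$ with $0<|p|\leq D$ and $0<q\leq D$. If $p>0$, then summing $-\log|\cdot|_\nu$ over $\nu\mid S$ and using \eqref{eq:local} gives $\log|w|\leq2D\log R$, although $w$ is large. So $p<0$.

Hence every pair $(z,w)$ satisfies one of at most $C^s$ relations
\[
|z|^{p'}=\gamma|w|^q,\qquad1\leq p',q\leq D.
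\]
This includes the exceptional pairs, for which we take $p'=q=1$. Fix the position of $w$, the signs of the entries, and one relation for each entry other than $w$. Let $(\eta_j)$ be one tuple with these data. Every other one has the form $(\eta_jt^{d_j})$ with a real $t>0$ and fixed positive integers $d_j\leq D^2$ of greatest common divisor $1$. Since all $t^{d_j}$ are $S$-units, so is $t$.
\end{proof}

Consider a family of degree at most $\Delta$ and put $\kappa=\kappa(\Delta)=1/(8n(n+2)\Delta)$. We call a member \emph{admissible} if $w$ is large and for each $i\in J$ there is a positive integer $E\leq e^{\kappa L(w)}$ with
\begin{equation}\label{eq:divides}
A(z_i)\ \Big|\ E\prod_{j\neq i}A(z_j).
\end{equation}

\begin{mylemma}\label{lem:members}
Fix a family of degree at most $\Delta$.
\begin{itemize}
\item[(i)] If $\xi$ is unbalanced for the polynomials $g(\eta_jT^{d_j})$, then at most $C^s$ admissible members satisfy $\phi(t/\xi)\geq L(w)/(2n\Delta)$.
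\item[(ii)] At most $C^s$ admissible members have entries of distinct absolute values.
\end{itemize}
\end{mylemma}

\begin{proof}
(i) Let $m_i(\xi)>\sum_{j\neq i}m_j(\xi)$, and write $x=t/\xi$ and $L=L(w)$. If $\xi'$ is a zero of $g(\eta_jT^{d_j})$, then $(t/\xi')^{d_j}=z_j/\alpha$ for a zero $\alpha$ of $g$. So $t/\xi'\neq1$ and $h(t/\xi')\leq L$. In the same way \eqref{eq:phi} gives $h(x)\geq\phi(x)/(n+2)\geq4\kappa L$. The field $\QQ(\xi)$ has at most $n\Delta(s+1)$ places in $V$. By Lemma \ref{lem:ridout} with $\eps=1/4$ and \eqref{eq:lambda1}, all but $C^s$ of the members satisfy
\begin{equation}\label{eq:outside}
\sum_{\nu\notin V}\lambda_\nu(x)\geq h(x)/2\geq2\kappa L.
\end{equation}
For $\nu\notin V$ we have $-\log|A(z_j)|_\nu=\sum_{\xi'}m_j(\xi')\lambda_\nu(t/\xi')$, by \eqref{eq:local} and \eqref{eq:lambda2}. Thus \eqref{eq:divides} implies
\[
\lambda_\nu(x)\leq-\log|E|_\nu+\sum_{\xi'\neq\xi}\ \sum_{j\neq i}m_j(\xi')\lambda_\nu(t/\xi').
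\]
This stays true when each $\lambda_\nu(t/\xi')$ is replaced by its minimum with $\lambda_\nu(x)$, and that minimum is at most $\lambda_\nu(\xi/\xi')$. So $\lambda_\nu(x)\leq-\log|E|_\nu+\mu_\nu$, where
\[
\mu_\nu=\sum_{\xi'\neq\xi}\ \sum_{j\neq i}m_j(\xi')\lambda_\nu(\xi/\xi')
\]
does not depend on $t$. With \eqref{eq:outside} we obtain $\sum_{\nu\nmid\infty}\min\{\mu_\nu,\lambda_\nu(x)\}\geq\kappa L$. On the other hand $h(x)\leq L$ and $h(\xi/\xi')\leq2L$, so $\sum\mu_\nu\leq6n\Delta L$. Lemma \ref{lem:gap} with $B=\lceil6n\Delta/\kappa\rceil$ proves (i).

(ii) Let $\Phi=\max_i\phi(1/\alpha_i)$, and let $\tilde g$ be the product of the factors $X-\alpha_i$ with $\phi(1/\alpha_i)=\Phi$. Put
\[
\tau_j=(\log|\eta_j|+\Phi)/d_j,\qquad\tau=\max_j\tau_j,\qquad J'=\{j:\tau_j=\tau\}.
\]
For $j\in J'$ we have $\log|z_j|=d_j(\log t+\tau)-\Phi$. If some member has entries of distinct absolute values, the $d_j$ with $j\in J'$ are therefore distinct. Lemma \ref{lem:unbalanced} gives a $\xi$ that is unbalanced for the polynomials $\tilde g(\eta_jT^{d_j})$, $j\in J'$. It satisfies $\phi(1/\xi)=\tau$.

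Suppose that $\alpha=\eta_j\xi^{d_j}$ is a zero of $g$ for some $j\in J$. Then
\[
\tau=(\log|\eta_j|+\phi(1/\alpha))/d_j\leq\tau_j\leq\tau,
\]
so $j\in J'$ and $\phi(1/\alpha)=\Phi$. Hence $\xi$ is also unbalanced for the polynomials $g(\eta_jT^{d_j})$, $j\in J$. Finally, for every admissible member, with $w=z_l$ say, \eqref{eq:phi} gives
\[
\phi(t/\xi)=\log t+\tau\geq\log t+\tau_l=\frac{\log|w|+\Phi}{d_l}\geq\frac{L(w)}{2n\Delta}.
\]
Now (ii) follows from (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\eps=\kappa(\Delta(1/2))/2$, which depends only on $n$. Call $z\in\Uc$ \emph{regular} if it is large and $\log A(z)\geq(1-\eps/2)L(z)$. If $z$ is large and not regular, then \eqref{eq:lambda1}, \eqref{eq:L} and \eqref{eq:local} give $\sum_{\nu\in V}\lambda_\nu(z/\alpha_i)\geq\eps L(z)/(4n)$ for some $i$. By Lemma \ref{lem:ridout}, applied in $\QQ(\alpha_i)$, there are at most $C^s$ such $z$.

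Call a pair $(z,z')\in\Uc^2$ \emph{close} if $|z|\leq|z'|$, $z'$ is large and
\[
\log\gcd(A(z),A(z'))\geq(1-\eps)L(z').
\]
By \eqref{eq:L}, both $A(z)$ and $A(z')$ are then at most $e^{2\eps L(z')}$ times their greatest common divisor. So by Lemma \ref{lem:families} the close pairs are admissible members of at most $C^s$ families of degree at most $\Delta(1/2)$. By Lemma \ref{lem:members}(ii), at most $C^s$ close pairs have $|z|<|z'|$.

Take a solution with $u,v,w\in\ZZ$, and rename these numbers $z_1,z_2,z_3$ so that $|z_1|\leq|z_2|\leq|z_3|$. The parts of $a,b,c$ prime to $S$ can be labelled $a_1,a_2,a_3$ so that
\[
A(z_1)=a_2a_3,\qquad A(z_2)=a_1a_3,\qquad A(z_3)=a_1a_2.
\]
Let $z_3$ be regular. Either one of $\log a_1,\log a_2$ is at least $(1-\eps)L(z_3)$, or both are at least $\eps L(z_3)/2$. In the first case $(z_2,z_3)$ or $(z_1,z_3)$ is close. In the second case Lemma \ref{lem:families} applies to the triple with $\theta=\eps/2$, and \eqref{eq:divides} holds with $E=1$. We have shown the following, for degenerate solutions as well.
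\begin{itemize}
\item[$(\dagger)$] If $z_3$ is regular, then one of $(z_1,z_3)$, $(z_2,z_3)$, $(z_1,z_2,z_3)$ is an admissible member of one of at most $C^s$ families of degree at most $C$.
\end{itemize}
For the rest of this proof the solution is non-degenerate.

(a) By $(\dagger)$ and Lemma \ref{lem:members}(ii), $z_3$ takes at most $C^s$ large values. If $z_2$ is large, so is $z_3$, and we may fix $z_3$. We may also assume that $z_2$ is regular and that $(z_1,z_2)$ is not close. Then $\log a_3<(1-\eps)L(z_2)$, and therefore
\[
\log\gcd(A(z_2),A(z_3))\geq\log a_1\geq\eps L(z_2)/2.
\]
Also $\log A(z_3)\leq\log(A(z_1)A(z_2))\leq3L(z_2)$. Lemma \ref{lem:fixed} with $Q=A(z_3)$ and $B=\lceil6/\eps\rceil$ leaves at most $C^s$ values for $z_2$.

(b) By (a) and \eqref{eq:small}, there are at most $C^s(\log3R)^{2s}$ pairs $(z_2,z_3)$ and at most $C^s(\log3R)^s$ values of $z_1$ that are not regular. Let $z_1$ be regular. We claim that
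\begin{equation}\label{eq:baker}
\log|z_3|\leq(2\log P)^{Cs}L(z_1).
\end{equation}
The argument is modelled on that of Stewart and Tijdeman \cite{stewart-tijdeman} for $f=X-1$.

As $c_f\leq R$, we can choose $W\geq2$ with $W=O(L(z_1))$ such that $e^W$ bounds $f(z_1)$ and the absolute values of the coefficients of $f$. The number $\beta=f(z_3)/f(z_2)\neq1$ is the quotient of the two numbers among $a,b,c$ whose product is $f(z_1)$. So $h(\beta)\leq W$. Let $f_n$ be the leading coefficient of $f$. For $|z|\geq e^{3W}$ we have
\begin{equation}\label{eq:leading}
\Big|\frac{f(z)}{f_nz^n}-1\Big|\leq\frac{2e^W}{|z|}\leq\frac12.
\end{equation}
Together with $f(z_3)\leq(n+1)e^{2W}|z_2|^n$ this gives $\log|z_3|\leq\log|z_2|+O(W)$. We may thus assume $|z_2|\geq e^{3W}$. Then
\[
\Theta=\log\beta-n\log|z_3/z_2|\quad\text{satisfies}\quad|\Theta|\leq8e^W/|z_2|.
\]

Suppose $\Theta\neq0$. We apply Proposition \ref{prop:matveev} to the primes in $S$ and to $\beta$, with $A_{s+1}=W$. For $y=\log|z_3|/W$ it yields $y\leq(2\log P)^{Cs}\log(eny)$, and \eqref{eq:baker} follows.

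Suppose $\Theta=0$. Then $r=z_3/z_2$ has height at most $W$. By \eqref{eq:leading}, the numbers $f(z_2)/z_2^n$ and $f(z_3)/z_3^n$ have the same sign, so they are equal. Hence $z_2$ is a zero of $f(rX)-r^nf(X)$. This polynomial is non-zero, because $|r|\neq1$ and $f$ is not a monomial. Its coefficients have height $O(W)$, so $\log|z_2|=O(W)$. This proves \eqref{eq:baker}.

Now fix $(z_2,z_3)$ and put $Q=A(z_2)A(z_3)$. Since $L(z_3)\leq n\log|z_3|+L(z_1)$, we get $\log Q\leq(2\log P)^{Cs}L(z_1)$. Moreover $A(z_1)$ divides $Q$, and $\log A(z_1)\geq L(z_1)/2$. By Lemma \ref{lem:fixed} there are at most $(2\log P)^{Cs^2}$ regular values of $z_1$. This proves (b).

(c) We have $R\leq H$. By (a), each of $z_2,z_3$ takes at most $C^s+(2H)^C$ values. Once they are fixed, $f(z_1)\in f(z_2)f(z_3)\QQ^{*2}$, and Lemma \ref{lem:squares} gives the same bound for $z_1$. The product of the three bounds has the same shape with a larger $C$. If $f=X+d$ and $R=1$, then each of the three bounds can be replaced by $C^s$.
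\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $l$ be the absolute value of the leading coefficient of $f$, and let $n=\deg f$. If $u\in\QQ$ and $f(u)\in\ZZ$, then $lu\in\ZZ$. Replace $f$ by $l^{2n}f(X/l)$, the triple $(a,b,c)$ by $l^n(a,b,c)$, and $(u,v,w)$ by $l(u,v,w)$. Add to $S$ the primes dividing $l$ and the new content. Then Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signs}]
Suppose that there are infinitely many solutions. The scaling in the previous proof does not affect the three conditions to be proved, so we may assume that $u,v,w\in\ZZ$ and that $f,S$ are as in Theorem \ref{thm:main}. All but finitely many solutions are degenerate and have regular $z_3$. By $(\dagger)$, infinitely many of these give admissible members of a single family, of degree at most $\Delta$ say.

Along these members $t\to\infty$. Up to bounded terms, $L(z_3)$ is at most $n\Delta\log t$, and $\phi(t/\xi)$ equals $\log t$ for each fixed $\xi$. So Lemma \ref{lem:members}(i) shows that no $\xi$ is unbalanced. If $|J|=2$, the two polynomials $f(\eta_jT^{d_j})$ therefore have the same zeros with multiplicities. They have the same non-zero constant term, so they coincide. This is impossible, as $ab,ac,bc$ are distinct.

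Hence $|J|=3$. Two entries are opposite for infinitely many $t$, so after renumbering $d_1=d_2$ and $\eta_2=-\eta_1$. The polynomial $F(T)=\prod_jf(\eta_jT^{d_j})$ satisfies $F(t)=(abc)^2$, and $\eta_1t\in\ZZ$. Lemma \ref{lem:squares}, applied to $\eta_1^{2\deg F}F(X/\eta_1)$, shows that $F$ has no zero of odd multiplicity.

Let $Z\neq\emptyset$ be the set of zeros of $f$ of odd multiplicity, and put $Z_j=\{\xi:\eta_j\xi^{d_j}\in Z\}$. Then $|Z_j|=d_j|Z|$, and $Z_3$ is the symmetric difference of $Z_1$ and $Z_2$. If the stabilizer of $Z$ in $\CC^*$ has order $l$, then that of $Z_j$ is the group of $ld_j$-th roots of unity. It follows that $d_1\mid d_3$, so $d_1=d_2=1$. Thus $Z_2=-Z_1$ and $Z_3=-Z_3$. If $d_3$ were odd, we would get $Z=-Z$, then $Z_1=Z_2$, and $Z_3$ would be empty. So $d_3$ is even, and $|Z_3|\leq2|Z|$ gives $d_3=2$.

Since no zero is unbalanced, $f(\eta_3T^2)$ divides $f(\eta_1T)f(-\eta_1T)$. Comparing degrees and constant terms we obtain \eqref{eq:functional} with $\rho=\eta_1^2/\eta_3$. Then $f(0)=f(z_1)f(z_2)/f(z_3)$ is one of $a^2,b^2,c^2$. The degree of $f$ is even, because $f(z_1)$ and $f(-z_1)$ are both positive for arbitrarily large $|z_1|$.

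Conversely, let $n=\deg f$ be even, let $f(0)=a^2$ with $a>0$, and assume \eqref{eq:functional}. The leading coefficient of $f$ is then $f(0)\rho^{-n}>0$. The polynomial $f$ is not even, since otherwise the highest multiplicities of zeros on the two sides of \eqref{eq:functional} would differ. Choose $S$ such that $2,a,\rho\in\Oc_S^*$, and let $x=2^ja$ with $j$ sufficiently large. Then $f(x)/a$ and $f(-x)/a$ are distinct integers greater than $a$, with product $f(x^2/\rho)$. Together with $a$ they form a solution for each such $j$.
\end{proof}

\end{document}
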